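\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corr}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defe}{Definition}[section]
{\theorembodyfont{\rm} \newtheorem{exam}{Example}[section]
\newtheorem{rem}{Remark}[section]}
\numberwithin{equation}{section}
\def\qs{$\quad \square$}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\o{\otimes}
\def\h{{\mathfrak h}}
\def\e{\varepsilon}
\def\V{{\cal V}}
\def\R{{\cal R}}
\def\st{{\text{\rm st}}}
\def\op{{\text{\rm op}}}

\begin{document}
\begin{center}
{\Large \bf The GGS Formula for Affine Belavin-Drinfeld Triples}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Belavin and Drinfeld described the constant and the trigonometric
solutions of the classical Yang-Baxter equation by triples on finite
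and affine Dynkin diagrams, respectively. A closed formula quantizing
the constant solutions for $\mathfrak{sl}(n)$ was conjectured by
Gerstenhaber, Giaquinto, and Schack (GGS) and proved by Schedler.
Polishchuk found such a formula for the affine triples that are
associative. We prove a GGS formula for every triple of type
$A_{n-1}^{(1)}$, and extend it to every triple of types $C_n^{(1)}$,
$A_{2n}^{(2)}$, and $D_{n+1}^{(2)}$. This covers all trigonometric
solutions for $\mathfrak{sl}(2n+1)$ and $\mathfrak{sp}(2n)$, and all
constant solutions for $\mathfrak{so}(2n+1)$ and $\mathfrak{sp}(2n)$.
The three remaining classical series of affine diagrams have a fork.
There we prove the formula for the triples we call {\it regular}, and
show that every such diagram carries a triple with no unitary
quantization of GGS type. The proof computes the twisted $R$-matrix by
a linear recursion, without expanding the twist. It also gives a short
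new proof of the original GGS conjecture.
\end{abstract}

\section{Main Results}
We first recall affine Belavin-Drinfeld triples and their
$r$-matrices. We then state the formula in type $A_{n-1}^{(1)}$, where
it is simplest, and compare it with earlier work. After that we give
the formula for all classical types, and show that some hypothesis on
the triple is necessary when the diagram has a fork.

\subsection{Affine Belavin-Drinfeld triples}

Let $\h=\C^n$ have orthonormal basis $\e_1,\ldots,\e_n$. We identify
$\h$ with $\h^*$, regard elements of $\h\o\h$ as bilinear forms, and
set $\Omega=\sum_i\e_i\o\e_i$. Let $\Gamma$ be a classical affine
Dynkin diagram. Its nodes are $\alpha_i=\e_i-\e_{i+1}$, $1\le i<n$,
together with those in the following table.

\begin{center}
\begin{tabular}{|c|c||c|c|c|}\hline
type & range & $\alpha_0$ & $\alpha_n$ & Lie algebra\\ \hline\hline
$A_{n-1}^{(1)}$ & $n\ge2$ & $\e_n-\e_1$ & none & $\mathfrak{gl}(n)$\\ \hline
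$C_n^{(1)}$ & $n\ge2$ & $-2\e_1$ & $2\e_n$ & $\mathfrak{sp}(2n)$\\ \hline
$A_{2n}^{(2)}$ & $n\ge1$ & $-2\e_1$ & $\e_n$ & $\mathfrak{sl}(2n+1)$\\ \hline
$D_{n+1}^{(2)}$ & $n\ge2$ & $-\e_1$ & $\e_n$ & $\mathfrak{so}(2n+2)$\\ \hline\hline
$B_n^{(1)}$ & $n\ge3$ & $-\e_1-\e_2$ & $\e_n$ & $\mathfrak{so}(2n+1)$\\ \hline
$A_{2n-1}^{(2)}$ & $n\ge3$ & $-2\e_1$ & $\e_{n-1}+\e_n$ & $\mathfrak{sl}(2n)$\\ \hline
$D_n^{(1)}$ & $n\ge4$ & $-\e_1-\e_2$ & $\e_{n-1}+\e_n$ & $\mathfrak{so}(2n)$\\ \hline
\end{tabular}
\end{center}

``Type $A$'' will always mean $A_{n-1}^{(1)}$. A {\it fork} is a pair
of nodes of the form $\{\pm\e_1-\e_2\}$ or $\{\e_{n-1}\pm\e_n\}$. Forks
occur exactly in the last three rows. Let $Q$ be the free abelian group
on $\Gamma$, let $Q_+$ be its positive cone, and let $|\gamma|$ be the
sum of the coefficients (the {\it height}) of $\gamma\in Q$. The image
of $\gamma$ in $\h$ is its {\it weight}. The elements of weight zero
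are the multiples of an element $\delta$ all of whose coefficients are
positive. Hence $\gamma$ is determined by its weight and its height.

\begin{defe}
An affine Belavin-Drinfeld triple consists of subsets
$\Gamma_1,\Gamma_2\subset\Gamma$ and a bijection
$\tau:\Gamma_1\to\Gamma_2$ which preserves inner products and has no
periodic orbit.
\end{defe}

In particular $\Gamma_1,\Gamma_2\ne\Gamma$. We extend $\tau$
additively, and write $\alpha\prec\beta$ if $\beta=\tau^k\alpha$ for
some $k\ge1$. Fix a solution $s\in\h\wedge\h$ of
\begin{equation}\label{seq}
s(\alpha-\tau\alpha,\cdot)=\tfrac12(\alpha+\tau\alpha,\cdot),
\qquad\alpha\in\Gamma_1.
\end{equation}
Let $e_\gamma,f_\gamma$, $\gamma>0$, run over dual bases of the root
spaces of the loop algebra of type $\Gamma$, evaluated in the vector
representation $V$. The map $\tau$ acts on the subalgebra attached to
$\Gamma_1$ through its Chevalley generators. Set
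\begin{equation}\label{rz}
r(z)=\frac{\Omega}{2}+s+\sum_{\gamma>0}z^{|\gamma|}f_\gamma\o e_\gamma
+\sum_{k\ge1}\sum_\gamma\bigl(z^{|\gamma|}f_\gamma\o\tau^ke_\gamma
-z^{-|\gamma|}\tau^ke_\gamma\o f_\gamma\bigr),
\end{equation}
where the last sum is over positive roots on which $\tau^k$ is defined.
This is a rational function of $z$, and $r_{21}(z^{-1})=-r(z)$. By
\cite{BD1,BD2}, every trigonometric solution of the classical
Yang-Baxter equation for a classical simple Lie algebra is equivalent
to one of these, except for those attached to triality for
$\mathfrak{so}(8)$.

Put $q=e^\hbar$, with $\hbar$ a generic complex number, and
$c=q-q^{-1}$. A {\it quantization} of $r(z)$ is a solution
$R(z)\in\text{End}(V\o V)$ of the quantum Yang-Baxter equation (QYBE)
$$R_{12}(z)R_{13}(zw)R_{23}(w)=R_{23}(w)R_{13}(zw)R_{12}(z)$$
which equals $1+2\hbar r(z)+O(\hbar^2)$ up to a scalar factor
$1+O(\hbar)$. It is {\it unitary} if $R(z)R_{21}(z^{-1})$ is a scalar.

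\subsection{The GGS formula with spectral parameter}

In type $A$, each root $\alpha=\e_i-\e_j$ is the weight of a unique
{\it segment} $\alpha_i+\cdots+\alpha_{j-1}$ of fewer than $n$ nodes,
with indices taken modulo $n$. We identify the two, and write
$e_\alpha=e_{ij}$, $e_{-\alpha}=e_{ji}$. The standard $R$-matrix is
\begin{equation}\label{rst}
R_\st(z)=\frac{q-q^{-1}z^n}{1-z^n}\sum_ie_{ii}\o e_{ii}
+\sum_{i\ne j}e_{ii}\o e_{jj}
+c\sum_\alpha\frac{z^{|\alpha|}}{1-z^n}\,e_{-\alpha}\o e_\alpha .
\end{equation}
On each connected component of $\Gamma_1$, the map $\tau$ preserves or
reverses the cyclic order. We count a one-node component as preserving.
For segments $\alpha\prec\beta$, let $o(\alpha,\beta)=1$ or $-1$
according as an even or odd number of the steps from $\alpha$ to
$\beta$ are reversing. Let $[\,\cdot\,]$ be $1$ on true statements and
$0$ on false ones, and define
\begin{equation}\label{mab}
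m(\alpha,\beta)=\tfrac12(\alpha,\beta)
+\sum_{\substack{\alpha\prec\gamma\prec\beta\\ o(\alpha,\gamma)=1}}(\gamma,\beta)
-[o(\alpha,\beta)=-1]\,(|\alpha|-1).
\end{equation}

\begin{thm}\label{ta}
For every triple of type $A_{n-1}^{(1)}$ and every solution $s$ of
\eqref{seq}, the matrix $q^s\bar R(z)q^s$ is a unitary quantization of
$r(z)$, where
\begin{equation}\label{aggs}
\bar R(z)=R_\st(z)+c\sum_{\alpha\prec\beta}o(\alpha,\beta)^{|\alpha|-1}
\Bigl(q^{m(\alpha,\beta)}z^{|\alpha|}e_{-\alpha}\o e_\beta
-q^{-m(\alpha,\beta)}z^{-|\alpha|}e_\beta\o e_{-\alpha}\Bigr).
\end{equation}
\end{thm}

{\it Proof.} See Section \ref{sa}. \qs

\medskip
The constant analogue of \eqref{aggs} is the conjecture of \cite{GGS}.
Schedler \cite{S1} proved it in several cases by comparing it with a
twist of the standard $R$-matrix. A twist for every triple was
constructed in \cite{ESS} and \cite{IO}, and the conjecture was proved
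in \cite{S2} by a combinatorial expansion of that twist. Such twists
also exist for affine algebras (see \cite[Remark 1.2]{ESS} and
\cite{KPSST}). They give $R(z)$ as a product whose number of factors
grows with the nilpotency order of $\tau$. In the introduction to
\cite{S3}, Schedler expects a generalization of the GGS formula to
hold in the trigonometric case. The closest result we know is
Polishchuk's \cite[Theorem 0.1]{P}. It treats the {\it associative}
triples, those induced by a transitive cyclic permutation of the
$\e_i$, with $s$ determined by that permutation. Theorem \ref{ta}
needs neither restriction.

\begin{exam}
For $n=2$ and $\tau\alpha_0=\alpha_1$, we have $s=0$ and
$m(\alpha_0,\alpha_1)=-1$. Then
$\bar R=R_\st+c(z/q-q/z)\,e_{12}\o e_{12}$ is Cherednik's seven-vertex
$R$-matrix \cite{C}. For $n=4$, the triple $\alpha_0\mapsto\alpha_3$,
$\alpha_1\mapsto\alpha_2$ reverses orientation and involves every node,
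so it is covered by neither \cite{P} nor \cite{S2}.
\end{exam}

\begin{rem}
The condition $o(\alpha,\gamma)=1$ in \eqref{mab} corresponds to the
orientation condition on passed pairs in \cite{S2}. It is missing from
the formula for the matrix $\epsilon$ in \cite[Proposition 1.3]{S1},
and it matters. For $n=6$ and
$\alpha_1\mapsto\alpha_5\mapsto\alpha_2\mapsto\alpha_4$, the
coefficient of $e_{21}\o e_{45}$ in $\epsilon$ is
$0=m(\alpha_1,\alpha_4)$, while that formula gives $-1$.
\end{rem}

\subsection{The formula for all classical types}\label{sall}

The representation $V$ has a basis $v_i$ with weights $\mu_i$. In type
$A$ the weights are $\e_1,\ldots,\e_n$. In the other types they are
$\pm\e_1,\ldots,\pm\e_n$, together with one zero weight for each node
of length $1$. Set $\V=V\oplus V^*$ in type $A$, and $\V=V$ otherwise.
We write $\mu_i=\e_i$ for $1\le i\le n$, and $i'$ for the index of
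weight $-\mu_i\neq0$.

Form a graph on the basis of $\V$, with an arrow $j\to i$ labelled
$\alpha\in\Gamma$ whenever $\mu_i-\mu_j=\alpha$. A vertex of weight
zero receives only the label of the node to which it belongs. The
vertices of $V$ fall into {\it levels} indexed by $\Z/N$, for some $N$,
and the arrows join each vertex to every vertex of the next level. The
same holds for $V^*$. Each fork $\{\alpha,\alpha'\}$ gives one level
with two vertices, whose weights differ by $\alpha-\alpha'$. All other
levels have one vertex.

Let $U$ be the quantum loop algebra of type $\Gamma$. It has generators
$E_\alpha,F_\alpha$, and $q^\lambda$ for $\lambda\in\h$, and is graded
by $Q$. Our conventions are $q_\alpha=q^{(\alpha,\alpha)/2}$ and
$$[E_\alpha,F_\alpha]=\frac{q^\alpha-q^{-\alpha}}{q_\alpha-q_\alpha^{-1}},\quad
\Delta E_\alpha=E_\alpha\o1+q^\alpha\o E_\alpha,\quad
\Delta F_\alpha=F_\alpha\o q^{-\alpha}+1\o F_\alpha.$$
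The module $\V(x)$ is defined by $E_\alpha v_j=x\kappa_\alpha v_i$ and
$F_\alpha v_i=x^{-1}\kappa_\alpha v_j$ for the arrows $j\to i$ labelled
$\alpha$. Here $\kappa_\alpha=(q^{1/2}+q^{-1/2})^{1/2}$ if
$(\alpha,\alpha)=1$, and $\kappa_\alpha=1$ otherwise. Let $P$ be the
permutation matrix.

\begin{thm}[Jimbo \cite{J}; see also \cite{B}]\label{jim}
On $V(x)\o V(y)$, the equation $R\Delta=\Delta^\op R$ has a solution
which is rational in $z=y/x$ and unique up to a scalar. Let $R_\st(z)$
be the solution acting on $v_1\o v_1$ by $(q-q^{-1}z^N)/(1-z^N)$. Its
poles in $\C^\times$ are simple, and its residue at $z=1$ is a multiple
of $P$. At a pole with $z^N\ne1$, the residue vanishes on all vectors
of nonzero weight.
\end{thm}

In type $A$ this is \eqref{rst}. In the other types it is, up to
conventions, Jimbo's polynomial matrix divided by $k(x-1)(x-\xi)$ in
his notation, or by $k(x^2-1)(x^2-\xi^2)$ for $D_{n+1}^{(2)}$. The last
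assertion holds because the factor containing $\xi$ divides all of his
entries outside the zero weight space. In type $A$ we extend $R_\st$ to
$\V\o V$ by putting, on $V^*(x)\o V(y)$ and with $w=-z/q$,
\begin{equation}\label{rdual}
R_\st(z)=\frac{q^{-1}-qw^n}{1-w^n}\sum_ie_{i'i'}\o e_{ii}
+\sum_{i\ne j}e_{i'i'}\o e_{jj}
-c\sum_{\alpha=\e_i-\e_j}\frac{w^{|\alpha|}}{1-w^n}\,e_{i'j'}\o e_{ij}.
\end{equation}
Its poles are simple, and all its residues vanish on vectors of nonzero
weight. In every type, write the expansions of $R_\st$ at $0$ and
$\infty$ as
$$R_\st^+=\sum_{h,i,j}z^he_{ij}\o A^h_{ij},\qquad
R_\st^-=\sum_{h,i,j}z^{-h}e_{ij}\o B^h_{ij}.$$

\begin{defe}\label{reg}
A triple is regular if the following hold.

(a) $\tau$ and $\tau^{-1}$ send each fork contained in their domain to
a fork.

(b) There are no forks $\{\alpha,\alpha'\}$ and $\{\beta,\beta'\}$,
equal or not, with $\alpha\prec\beta$ and $\beta'\prec\alpha'$.
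\end{defe}

Every triple on a diagram without forks is regular. Condition (b)
excludes in particular $\alpha\prec\alpha'$. For $k=1,2$, a {\it
$\Gamma_k$-block} is a connected component, with more than one vertex,
of the graph formed by the arrows with labels in $\Gamma_k$.

\begin{lemma}\label{phi}
For a regular triple, there is a bijection $\phi$ from the vertices of
the $\Gamma_1$-blocks to those of the $\Gamma_2$-blocks such that
$j\to i$ is an arrow labelled $\alpha\in\Gamma_1$ iff $\phi j\to\phi i$
is an arrow labelled $\tau\alpha$.
\end{lemma}

{\it Proof.} Declare the two nodes of a fork to be adjacent, and call
the resulting components of $\Gamma_k$ {\it pieces}. Arrows with a
common vertex have equal or adjacent labels, so each block takes its
labels from one piece. Since $\Gamma_k\ne\Gamma$, a piece is a chain
with at most one {\it special end}, that is, a fork or a node with
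$(\alpha,\alpha)\ne2$.

A piece with no special end has two blocks, the paths reading the chain
in its two directions. A piece with a special end has one block, which
reads the chain toward that end and back. In the middle it has one
arrow, two arrows, or a square, according as the end is a long node, a
short node, or a fork. By (a), $\tau$ matches the pieces of $\Gamma_1$
with those of $\Gamma_2$ and respects these cases. \qs

\medskip
Fix such a $\phi$. For $k\ge1$, let $X_k$ be the set of triples
$(i,j,h)$ such that some directed path of length $h\ge1$ from $i$ to
$j$ has all its labels in the domain of $\tau^k$. For such a triple put
$i_t=\phi^ti$ and
$$\nu_i=\tfrac12\mu_{i_0}+\mu_{i_1}+\cdots+\mu_{i_{k-1}}+\tfrac12\mu_{i_k},$$
and define $j_t$ and $\nu_j$ in the same way. Our main result is the
following.

\begin{thm}\label{main}
For a regular triple and any solution $s$ of \eqref{seq}, set
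\begin{equation}\label{gggs}
\bar R(z)=R_\st(z)+\sum_{k\ge1}\sum_{(i,j,h)\in X_k}
\Bigl(z^he_{ij}\o q^{-\nu_i}A^h_{i_kj_k}q^{-\nu_j}
+z^{-h}e_{j_ki_k}\o q^{\nu_j}B^h_{ji}q^{\nu_i}\Bigr).
\end{equation}
Then $q^s\bar R(z)q^s$ equals the twisted matrix $R_J(z)$ of
\eqref{rj}. Its restriction to $V\o V$ is a unitary quantization of
$r(z)$.
\end{thm}

{\it Proof.} See Sections \ref{st} and \ref{sp}. \qs

\medskip
The coefficients in \eqref{gggs} are entries of Jimbo's matrix. For a
path from $i$ to $j$ in a piece with no special end, we will see in
Section \ref{sa} that
\begin{equation}\label{ab}
A^h_{ij}=c\bigl(e_{ji}-(-q)^{-h}e_{i'j'}\bigr),\qquad
B^h_{ji}=-c\bigl(e_{ij}-(-q)^he_{j'i'}\bigr).
\end{equation}
In type $A$, the matrix unit that does not act on $V$ is to be omitted.
Since $\tau$ has no periodic orbit, a regular triple can involve a
special end only in types $C_n^{(1)}$, $D_n^{(1)}$, and
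$D_{n+1}^{(2)}$, where the two ends of $\Gamma$ are alike.

\begin{corr}\label{const}
Consider a constant Belavin-Drinfeld $r$-matrix for $\mathfrak{gl}(n)$,
$\mathfrak{so}(2n+1)$, or $\mathfrak{sp}(2n)$, or one for
$\mathfrak{so}(2n)$ with a regular triple. In \eqref{gggs}, replace
$R_\st(z)$ by the constant standard $R$-matrix and put $z=1$ in the
sum. Then $q^s\bar Rq^s$ is a constant solution of the QYBE quantizing
the given $r$-matrix. For $\mathfrak{gl}(n)$ it is the GGS matrix and
satisfies the Hecke relation.
\end{corr}

{\it Proof.} See Section \ref{sa}. The last sentence is the theorem of
\cite{S2}. \qs

\subsection{Irregular triples}

One would like Theorem \ref{main} to hold for all triples. This is
impossible even in a much weaker form.

\begin{defe}
A matrix in $\text{\rm End}(V\o V)$ is of GGS type if $\mu_i-\mu_j$ and
$\mu_k-\mu_l$ have the same length whenever $e_{ij}\o e_{kl}$ occurs in
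it.
\end{defe}

Since $\tau$ is an isometry, \eqref{rz} and \eqref{gggs} are of GGS
type. They remain so under any change of their nonzero coefficients.

\begin{thm}\label{nogo}
For the following triples and any $s$, no unitary quantization of
$r(z)$ is of GGS type.

(i) $\Gamma$ has a fork $\{\alpha,\alpha'\}$, $\Gamma_1=\{\alpha\}$,
and $\tau\alpha=\alpha'$.

(ii) $\Gamma=A_9^{(2)}$, $\Gamma_1=\{\alpha_3,\alpha_4,\alpha_5\}$, and
$\tau$ is given by $\alpha_4\mapsto\alpha_1$,
$\alpha_5\mapsto\alpha_3\mapsto\alpha_2$.

Consequently, all the $r$-matrices \eqref{rz} on $\Gamma$ have unitary
quantizations of GGS type if and only if $\Gamma$ has no fork.
\end{thm}

{\it Proof.} See Section \ref{sn}. \qs

\medskip
Triple (i) violates only condition (b), and triple (ii) only condition
(a), so neither condition can be dropped. We do not claim that every
irregular triple fails in this way. For irregular triples $R_J$ is
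still a quantization, but we have no closed formula for it.

\section{The twist}\label{st}

In this section we recall the twist of \cite{ESS}, written with the
modified generators of \cite{IO}. The triple need not be regular here.

Let $U^+$ and $U^-$ be generated by the $E_\alpha$ and by the
$F_\alpha$. We use the following standard properties of the universal
$R$-matrix (\cite{D}, \cite[Chapter 4]{L}). It has the form
$$\R=q^\Omega\Theta,\qquad\Theta=\sum_{\gamma\in Q_+}\Theta_\gamma,
\qquad\Theta_\gamma\in U^-_{-\gamma}\o U^+_\gamma,\qquad\Theta_0=1.$$
It satisfies $\R\Delta=\Delta^\op\R$, $(\Delta\o1)\R=\R_{13}\R_{23}$,
and $(1\o\Delta)\R=\R_{13}\R_{12}$, degree by degree. On $V\o V$ we
have $\Theta=1+2\hbar\sum z^{|\gamma|}f_\gamma\o e_\gamma+O(\hbar^2)$.
The element $\Theta_\gamma$ depends only on the subdiagram supporting
$\gamma$. In particular $(\tau\o\tau)\Theta_\gamma=\Theta_{\tau\gamma}$
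for $\gamma\in Q_+\cap\Z\Gamma_1$.

\begin{lemma}\label{norm}
On $\V(x)\o V(y)$ we have $R_\st^+=f_+\R$ and
$R_\st^-=f_-\R_{21}^{-1}$. Here $f_\pm$ is a scalar series in
$1+z^{\pm N}\C[[z^{\pm N}]]$ on each of $V\o V$ and $V^*\o V$.
\end{lemma}

{\it Proof.} On $V\o V$, the two sides are proportional by uniqueness
in Theorem \ref{jim}. Closed directed paths have length divisible by
$N$. Hence $\R$ acts on $v_1\o v_1$ by a series in $z^N$ with constant
term $q$, and so does $R_\st^+$. The argument at $\infty$ is the same.

In type $A$, the dual of $V(x)$ defined by the antipode $S$ is
$V^*(-x/q)$. Both $\R$ and $\R_{21}^{-1}$ are sent to their inverses by
$S\o1$. A $2\times2$ computation shows that the inverse of \eqref{rst}
is proportional to \eqref{rst} with $q$ replaced by $q^{-1}$.
Transposing the first factor gives \eqref{rdual}. The scalars are then
compared on $v_{2'}\o v_1$. \qs

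\medskip
Put $b=\Omega+2s$. Equation \eqref{seq} says that
\begin{equation}\label{beq}
b(\tau\gamma,\lambda)=-b(\lambda,\gamma),\qquad
\gamma\in\Z\Gamma_1,\ \lambda\in\h.
\end{equation}
Applying this twice shows that $\tau$ preserves $b$, and hence $s$, on
$\Z\Gamma_1$. The coproduct $\tilde\Delta=q^{-s}\Delta q^s$ has
$R$-matrix $q^s\R q^s=q^b\Theta^{(0)}$, where
$\Theta^{(0)}=q^{-s}\Theta q^s$.

For $u\in U^\pm$ of degree $\pm\gamma$, put
$\tilde u=uq^{s(\gamma,\cdot)}$. These elements span subalgebras
$\tilde U^\pm$, because
$\tilde u\tilde u'=q^{\pm s(\gamma,\gamma')}\widetilde{uu'}$. The
element $\Theta^{(0)}$ is obtained from $\Theta$ by applying
$u\mapsto\tilde u$ in both factors. Define $T$ on $\tilde U^+$ by
$T\tilde u=\widetilde{\tau u}$ if $\gamma\in\Z\Gamma_1$, and
$T\tilde u=0$ otherwise. Define $T'$ on $\tilde U^-$ in the same way,
using $\tau^{-1}$ and $\Gamma_2$. Since $\tau$ preserves $s$, both are
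algebra homomorphisms. We have
$$\Theta^{(k)}:=(1\o T^k)\Theta^{(0)}=(T'^k\o1)\Theta^{(0)}.$$
Choose $d$ such that $\tau^{d+1}$ has empty domain, so that
$\Theta^{(k)}=1$ for $k>d$. Set
\begin{equation}\label{rj}
J=\Theta^{(1)}\Theta^{(2)}\cdots\Theta^{(d)},\qquad
R_J(z)=J_{21}^{-1}\,q^sR_\st(z)q^s\,J,\qquad\bar R_J=q^{-s}R_Jq^{-s}.
\end{equation}
On $\V(x)\o V(y)$, the operators $J^{\pm1}$ and $J_{21}^{\pm1}$ are
Laurent polynomials in $z$, since blocks contain no directed cycles.

\begin{prop}\label{tw}
We have $(\tilde\Delta\o1)(J)J_{12}=(1\o\tilde\Delta)(J)J_{23}$. The
restriction of $R_J(z)$ to $V\o V$ is a unitary quantization of $r(z)$.
\end{prop}

{\it Proof.} The identity is proved in Appendix \ref{app}. It implies
that $J_{21}^{-1}q^s\R q^sJ$ satisfies the QYBE, and by Lemma
\ref{norm} so does $R_J$. The matrix $R_\st$ is unitary by uniqueness
in Theorem \ref{jim}, and twisting preserves unitarity. Finally,
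$\Theta^{(k)}=1+2\hbar\sum z^{|\gamma|}f_\gamma\o\tau^ke_\gamma+O(\hbar^2)$,
which gives \eqref{rz}. \qs

\medskip
Let $\Lambda\subset Q$ be the set of nonempty sums of elements
$\tau\alpha-\alpha$, $\alpha\in\Gamma_1$. Its elements have height
zero, and they are nonzero because $\tau$ has no periodic orbit. Every
term of $J^{\pm1}-1$ has total degree in $\Lambda$.

\section{Proof of the main theorem}\label{sp}

We now assume that the triple is regular, and compare the expansions
$R^+$ and $R^-$ of $\bar R_J$ at $0$ and $\infty$. We first show that
twisting does not change $R^+-R^-$. We then show that $\tau$ carries
part of $R^-$ to part of $R^+$. These two linear relations determine
$\bar R_J$.

\subsection{Degrees}

Put $y=1$, so that $x=z^{-1}$. A {\it monomial} is an expression
$z^{-h}e_{ij}$, where $i,j$ lie in the same summand of $\V$ and the
level of $i$ exceeds that of $j$ by $h$ modulo $N$. Its {\it degree} is
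the element of $Q$ with weight $\mu_i-\mu_j$ and height $h$. It is
given as follows.
\begin{itemize}
\item If $h>0$, it is the sum of the labels on any directed path of
length $h$ from $j$ to $i$.
\item If $h<0$, it is minus such a sum for a path from $i$ to $j$.
\item If $h=0$, it lies in the set $Z$ consisting of $0$ and the
differences $\alpha-\alpha'$ for forks $\{\alpha,\alpha'\}$.
\end{itemize}
An element of $U$ of degree $\gamma$ acts on $\V(x)$ by a combination
of monomials of degree $\gamma$. Multiplication by $z^{-N}$ adds a
positive multiple of $\delta$ to the degree. By Lemma \ref{norm}, all
our operators are series whose first tensor factors are monomials.

\begin{lemma}\label{thin}
The sets $\Lambda$ and $Z+Z$ are disjoint. In particular, an element of
$U$ with degree in $\Lambda$ acts on $V$ by zero.
\end{lemma}

{\it Proof.} By telescoping, an element of $\Lambda$ is a nonempty sum
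of differences $\gamma'-\gamma$ of nodes with $\gamma\prec\gamma'$, in
which no node occurs with both signs. If it equals $\alpha'-\alpha$ or
$2(\alpha'-\alpha)$, then $\alpha\prec\alpha'$. If it equals
$(\alpha'-\alpha)+(\beta-\beta')$ for two different forks, then either
$\alpha\prec\alpha'$, or $\alpha\prec\beta$ and $\beta'\prec\alpha'$.
Definition \ref{reg}(b) excludes all these cases. \qs

\subsection{The poles}

\begin{prop}\label{pole}
The difference $D=\bar R_J-R_\st$ is a Laurent polynomial in $z$ with
no constant term.
\end{prop}

{\it Proof.} Let $\rho$ be the residue of $q^sR_\st q^s$ at a pole
$z_0\in\C^\times$. The pole is simple, so to see that $D$ is regular
at $z_0$ it is enough to show $J_{21}^{-1}\rho J=\rho$ there.

Suppose first that we are on $V\o V$ and $z_0^N=1$. Multiplying each
$v_i$ by $z_0$ raised to its level gives an isomorphism
$g:V(x)\to V(y)$. Conjugation by $g\o1$ moves the pole to $z=1$, so
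$\rho$ is a multiple of $P(g\o g^{-1})$. Thus
$\rho(u\o u')=(u'\o u)\rho$ for all $u,u'\in U$, and
$\rho J=J_{21}\rho$.

In every other case, $\rho$ vanishes on vectors of nonzero weight. It
also preserves weights and satisfies
$\rho\tilde\Delta=\tilde\Delta^\op\rho$. Since the nodes have nonzero
weight, it follows that
$$\rho\tilde\Delta(u)=\epsilon(u)\rho=\tilde\Delta^\op(u)\rho,\qquad u\in U,$$
where $\epsilon$ is the counit. If $\tilde S$ is the antipode for
$\tilde\Delta$, this gives
$$\rho(u\o u')=\rho\bigl(1\o\tilde S(u)u'\bigr),\qquad
(u'\o u)\rho=\bigl(1\o u\tilde S(u')\bigr)\rho.$$
Let $u\o u'$ be a homogeneous term of $J-1$. Then $\tilde S(u)u'$ and
$u\tilde S(u')$ have degree in $\Lambda$, so they act by zero, by Lemma
\ref{thin}. Hence $\rho J=\rho=J_{21}\rho$.

So $D$ is a Laurent polynomial. Suppose $e_{ij}\o e_{kl}$ occurs in its
constant term. Then $i$ and $j$ have the same level. All the factors in
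\eqref{rj} preserve the sum of the two levels, so $k$ and $l$ have the
same level too. The total weight of $e_{ij}\o e_{kl}$ is therefore that
of an element of $Z+Z$. It is also that of an element of $\Lambda$,
because $R_\st$ has total weight zero. Both elements have height zero,
so they are equal, contradicting Lemma \ref{thin}. \qs

\subsection{The action of $\tau$}

For a series $Y$ and $k=1,2$, let $[Y]_k$ be the part of $Y$ whose
first factor has degree in $\Z\Gamma_k$. Write
$Y=\sum e_{ij}\o Y_{ij}$, with the powers of $z$ included in $Y_{ij}$.

\begin{prop}\label{cay}
(i) The monomials in $R^+$ have degree in $\Z\Gamma_2-Q_+$, and those
in $R^-$ have degree in $\Z\Gamma_1+Q_+$.

(ii) If $i$ and $j$ lie in the same $\Gamma_1$-block, then
$$([R^+]_2)_{\phi i,\phi j}=
q^{(\mu_i+\mu_{\phi i})/2}\,([R^-]_1)_{ij}\,q^{(\mu_j+\mu_{\phi j})/2}.$$
\end{prop}

This is a quantum form of the Cayley transform used in \cite{BD2}. For
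small quantum groups, the relation between $R_J$ and the two parabolic
subalgebras is studied by Negron \cite{N}.

\medskip
{\it Proof.} (i) Put $X=\Theta^{(0)}J$. By Lemma \ref{norm},
\begin{equation}\label{gauss}
q^sR^+q^s=f_+\,J_{21}^{-1}q^bX,\qquad
q^sR^-q^s=f_-\,X_{21}^{-1}q^{-b_{21}}J.
\end{equation}
The first factors of $J_{21}^{-1}$ have degree in $\Z\Gamma_2$, and
those of $X$ and $f_+$ have degree in $-Q_+$. The first factors of $J$
have degree in $\Z\Gamma_1$, and those of $X_{21}^{-1}$ and $f_-$ have
degree in $Q_+$. This proves (i).

(ii) The element $\delta$ involves every node, and
$\Gamma_1,\Gamma_2\ne\Gamma$. So only the constant terms of $f_\pm$
contribute to $[R^+]_2$ and $[R^-]_1$, and \eqref{gauss} gives
\begin{equation}\label{levi}
q^s[R^+]_2q^s=J_{21}^{-1}q^b[X]_2,\qquad
q^s[R^-]_1q^s=[X_{21}^{-1}]_1\,q^{-b_{21}}J.
\end{equation}
By the definition of $J$, we have $J=(1\o T)X=(T'\o1)X$. Hence
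\begin{equation}\label{abrr}
J_{21}^{-1}=(T\o1)[X_{21}^{-1}]_1,\qquad J=(T'\o1)[X]_2.
\end{equation}

Fix a $\Gamma_1$-block $W$. The map $v_i\mapsto v_{\phi i}$, also
written $\phi$, carries the action of $E_\alpha,F_\alpha$ on $W$ to
that of $E_{\tau\alpha},F_{\tau\alpha}$ on $\phi W$, for all
$\alpha\in\Gamma_1$. Taking commutators gives
$(\gamma,\mu_i)=(\tau\gamma,\mu_{\phi i})$ for $i\in W$ and
$\gamma\in\Z\Gamma_1$. Define $\eta\in\h$ by
$$2\eta=b(\mu_{\phi i},\cdot)+b(\cdot,\mu_i),\qquad i\in W.$$
Moving $i$ along an arrow labelled $\alpha$ changes the right side by
$b(\tau\alpha,\cdot)+b(\cdot,\alpha)=0$, so $\eta$ does not depend on
$i$. For $\gamma\in\Z\Gamma_1$, \eqref{beq} gives
$$2\eta(\gamma)=b(\gamma,\mu_i)-b(\tau\gamma,\mu_{\phi i}),\qquad
2\eta(\tau\gamma)=b(\mu_{\phi i},\tau\gamma)-b(\mu_i,\gamma).$$
The symmetric parts cancel in each difference, so
$$\eta(\gamma)=\eta(\tau\gamma)=s(\gamma,\mu_i)-s(\tau\gamma,\mu_{\phi i}).$$
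This has two consequences. First, if $u\in U^\pm$ has degree
$\pm\gamma\in\Z\Gamma_1$, then
$\phi\tilde u\phi^{-1}=q^{\eta(\gamma)}\widetilde{\tau u}$ on $\phi W$.
Second, $\eta$ vanishes on $\Lambda$, so it takes opposite values on
the degrees of the two factors of any term of $X^{\pm1}$. The scalars
$q^{\eta(\gamma)}$ can therefore be absorbed by conjugating the second
factor.

Let $H=1\o q^\eta$, and let $\phi$ act in the first factor. By
\eqref{abrr} and the definition of $\eta$, we obtain on $\phi W\o V$
$$\phi[X_{21}^{-1}]_1\phi^{-1}=H^{-1}J_{21}^{-1}H,\qquad
\phi q^{-b_{21}}\phi^{-1}=H^{-2}q^b,\qquad
\phi J\phi^{-1}=H[X]_2H^{-1}.$$
Multiplying these and using \eqref{levi} gives
$$q^s[R^+]_2q^s=H\,\phi\,q^s[R^-]_1q^s\,\phi^{-1}H.$$
Now take the $(\phi i,\phi j)$ entry, and use
$\eta+s(\mu_i,\cdot)-s(\mu_{\phi i},\cdot)=\frac12(\mu_i+\mu_{\phi i})$.
\qs

\subsection{The recursion}

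{\it Proof of Theorem \ref{main}.} A monomial $z^he_{ij}$ with $h\ne0$
has degree in $\Z\Gamma_k$ exactly when the corresponding directed path
lies in a $\Gamma_k$-block. For such a monomial with $k=1$, and for
$Y\in\text{End}(V)$, put
$$\theta(z^he_{ij}\o Y)=z^he_{\phi i,\phi j}\o
q^{(\mu_i+\mu_{\phi i})/2}\,Y\,q^{(\mu_j+\mu_{\phi j})/2}.$$
Let $\theta'$ be the inverse map, defined on the monomials with $k=2$.
Extend both maps by zero to all other monomials. They act on degrees by
$\tau$ and $\tau^{-1}$, so $\theta^{d+1}=\theta'^{d+1}=0$.

By Proposition \ref{pole}, $D=D_++D_-$, where $D_+$ involves only
positive powers of $z$ and $D_-$ only negative powers. Let $A$ be the
part of $R_\st^+$ with positive powers, and $B$ the part of $R_\st^-$
with negative powers. Then
$$R^+=q^\Omega+A+D_++D_-,\qquad R^-=q^{-\Omega}+B+D_++D_-.$$
A monomial in $D_-$ has degree in $Q_+$. It occurs in $R^+$, so by
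Proposition \ref{cay}(i) its degree lies in $\Z\Gamma_2$. Likewise, a
monomial in $D_+$ occurs in $R^-$, so its degree lies in $\Z\Gamma_1$.
Comparing negative and positive powers of $z$ in Proposition
\ref{cay}(ii), we get
$$D_-=\theta(B+D_-),\qquad D_+=\theta'(A+D_+).$$
Hence $D=\sum_{k\ge1}(\theta'^kA+\theta^kB)$, which is the sum in
\eqref{gggs}. The remaining assertion is Proposition \ref{tw}. \qs

\section{Type $A$ and the constant case}\label{sa}

In type $A$, \eqref{ab} is read off from \eqref{rst} and \eqref{rdual}.
In the other types, consider a path in a piece with no special end. By
Lemma \ref{norm}, $A^h_{ij}$ and $B^h_{ji}$ are coefficients of $\R$
and $\R_{21}^{-1}$ which involve only the components of $\Theta$
supported on that piece. The two blocks of the piece are a vector
representation of type $A$ and its dual, with the same inner products
of weights. So \eqref{ab} holds in general.

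\medskip
{\it Proof of Theorem \ref{ta}.} We evaluate \eqref{gggs} on $V\o V$.
Choose $\phi$ so that it interchanges the blocks in $V$ and $V^*$
exactly on the reversing components of $\Gamma_1$. Let
$(i,j,h)\in X_k$, let $\alpha$ be the sum of the labels on the path,
and put $\gamma_t=\tau^t\alpha$, $\beta=\gamma_k$. If
$\gamma_t=\e_p-\e_l$, then $(\mu_{i_t},\mu_{j_t})$ is $(\e_l,\e_p)$
when $i_t\in V$, and $(-\e_p,-\e_l)$ when $i_t\in V^*$. The $\gamma_t$
are distinct segments of the same length, so no two have the same
initial point or the same end point.

For the first term of \eqref{gggs} we need $i\in V$. Then
$e_{ij}=e_{-\alpha}$, and $i_t\in V$ iff $o(\alpha,\gamma_t)=1$. By
\eqref{ab}, $A^h_{i_kj_k}$ is $ce_\beta$ if $o(\alpha,\beta)=1$, and
$-c(-q)^{-h}e_\beta$ otherwise. We have
$q^{-\mu_{i_t}}e_\beta q^{-\mu_{j_t}}=q^{a_t}e_\beta$, where
$$a_t=[i_t\in V]\,(\gamma_t,\beta)\quad(t<k),\qquad a_k=2\,[i_k\in V^*].$$
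Since $\frac12a_0+a_1+\cdots+a_{k-1}+\frac12a_k-h[i_k\in V^*]=m(\alpha,\beta)$,
we obtain the first term of \eqref{aggs}.

For the second term we need $i_k\in V$. Then $e_{j_ki_k}=e_\beta$, and
$i_t\in V$ iff $o(\gamma_t,\beta)=1$. Now $B^h_{ji}$ is $-ce_{-\alpha}$
if $o(\alpha,\beta)=1$, and $c(-q)^he_{-\alpha}$ otherwise. We have
$q^{\mu_{j_t}}e_{-\alpha}q^{\mu_{i_t}}=q^{-a'_t}e_{-\alpha}$, where
$$a'_t=[i_t\in V]\,(\alpha,\gamma_t)\quad(t>0),\qquad a'_0=2\,[i_0\in V^*].$$
This gives the second term of \eqref{aggs}, provided that for $0<t<k$
$$[o(\alpha,\gamma_t)=1]\,(\gamma_t,\beta)
=[o(\gamma_{k-t},\beta)=1]\,(\alpha,\gamma_{k-t}).$$
The two inner products agree because $\tau^t$ is an isometry. If they
are nonzero, then $\alpha$ and $\gamma_{k-t}$ are adjacent segments.
They then lie in a common component of $\Gamma_1$ at each of the next
$t$ steps, so $o(\alpha,\gamma_t)=o(\gamma_{k-t},\beta)$. \qs

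\medskip
{\it Proof of Corollary \ref{const}.} Regard the triple as an affine
triple avoiding $\alpha_0$, of type $A_{n-1}^{(1)}$, $A_{2n}^{(2)}$,
$C_n^{(1)}$, or $A_{2n-1}^{(2)}$, respectively. It is regular. Choose
$\lambda\in\h$ with $(\alpha,\lambda)=1$ for all nodes
$\alpha\ne\alpha_0$. Then $\lambda\o1+1\o\lambda$ commutes with
$R_J(z)$, so conjugating $R_J(z)$ by $z^\lambda\o1$ preserves the QYBE.
This conjugation replaces the power of $z$ in a monomial of degree
$\gamma$ by $z^{-|\delta|\gamma_0}$, where $\gamma_0$ is the
coefficient of $\alpha_0$ in $\gamma$. Letting $z\to0$ gives the stated
constant solution $R$, together with its classical limit $r$.

For $\mathfrak{gl}(n)$, the matrix $PR$ is conjugate by $q^sJ$ to the
corresponding standard matrix, so it satisfies the Hecke relation
$(PR-q)(PR+q^{-1})=0$. Write $R=1+2\hbar r+4\hbar^2t+O(\hbar^3)$. The
Hecke relation gives $t+t_{21}=r^2$, and \eqref{aggs} shows that
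$t=t_{21}$. Thus $R\equiv1+2\hbar r+2\hbar^2r^2\pmod{\hbar^3}$, and
every entry of $R$ is a constant multiple of $q^a$ or $cq^a$ for some
$a$. These properties define the GGS matrix
\cite[Proposition 1.1]{S1}. \qs

\section{The obstruction at a fork}\label{sn}

{\it Proof of Theorem \ref{nogo}.} Suppose $R(z)$ is a unitary
quantization of GGS type, and let $4t(z)$ be its coefficient of
$\hbar^2$. At order $\hbar^2$, unitarity says that
$t(z)+t_{21}(z^{-1})-r(z)^2$ is a combination of $1$ and $r(z)$. Hence
$r(z)^2$ is of GGS type. We show that it is not. Below, $E_\alpha$ and
$F_\alpha$ denote the matrices at $q=x=1$.

(i) The arrows labelled by the fork form a square. Name its vertices so
that $u\to v'$ and $v\to w$ have label $\alpha$, while $u\to v$ and
$v'\to w$ have label $\alpha'$. At $z=0$,
$$r(z)=-z^{-1}E_{\alpha'}\o F_\alpha+\Bigl(\frac\Omega2+s\Bigr)
+z\Bigl(F_\alpha\o E_{\alpha'}+\sum_{\beta\in\Gamma}f_\beta\o e_\beta\Bigr)+O(z^2).$$
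Consider the entry from $v'\o w$ to $v\o w$ in the constant term of
$r(z)^2$. The term $E_{\alpha'}\o F_\alpha$ must be used. It cannot act
last, since the image of $F_\alpha$ is spanned by $u$ and $v$. Acting
first, it gives $w\o v$, and only $f_\alpha\o e_\alpha$ takes this to
$v\o w$. So the entry is $-1$. Its two factors have weights of lengths
$2$ and $0$.

(ii) Consider the entry from $v_4\o v_3$ to $v_{4'}\o v_1$. Its two
factors have weights $-2\e_4$ and $\e_1-\e_3$, of different lengths. We
compute the coefficient of $z^2$, whose first factor has degree
$-\alpha_4-\alpha_5$. The node $\alpha_0$ never has a positive
coefficient in the degree of a monomial of \eqref{rz}, so the terms
involving $\alpha_0$ do not contribute. Neither do the diagonal terms,
because $r(z)$ itself has no such entry.

None of the remaining terms $f_\gamma\o e_\gamma$ acts on $v_4\o v_3$.
The pairs $(\gamma,\tau^k\gamma)$ are
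\begin{gather*}
(\alpha_4,\alpha_1),\quad(\alpha_5,\alpha_3),\quad(\alpha_5,\alpha_2),\quad
(\alpha_3,\alpha_2),\quad(\alpha_3+\alpha_4,\alpha_1+\alpha_2),\\
(\alpha_3+\alpha_5,\alpha_2+\alpha_3),\quad
(\alpha_3+\alpha_4+\alpha_5,\alpha_1+\alpha_2+\alpha_3).
\end{gather*}
They give three possible first steps.
\begin{itemize}
\item The term $zF_{\alpha_5}\o E_{\alpha_2}$ gives $z\,v_{5'}\o v_2$.
It is followed by $zF_{\alpha_4}\o E_{\alpha_1}$, for a contribution of
$z^2$.
\item The sixth pair gives a multiple of $v_2\o v_{5'}$. The second
step would need weights $-\e_2-\e_4$ and $\e_1+\e_5$, and there is no
such term.
\item For the last pair, take
$e_\gamma=[E_{\alpha_4},[E_{\alpha_3},E_{\alpha_5}]]$, with $f_\gamma$
its transpose and
$\tau e_\gamma=[E_{\alpha_1},[E_{\alpha_2},E_{\alpha_3}]]$. Then
$f_\gamma v_3=-v_{4'}$ and $(\tau e_\gamma)v_4=v_1$. So
$-z^{-3}\tau e_\gamma\o f_\gamma$ gives $z^{-3}v_1\o v_{4'}$. It is
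followed by $z^5f_\beta\o e_\beta$ with $\beta=\e_1+\e_4$, for a
contribution of $z^2$.
\end{itemize}
The coefficient is therefore $2\ne0$.

The last assertion of the theorem follows from (i) and Theorem
\ref{main}. \qs

\appendix
\section{Proof that $J$ is a twist}\label{app}

For finite-dimensional Lie algebras, the identity in Proposition
\ref{tw} is proved in \cite{ESS}. We give a proof that applies to
affine diagrams, along the lines sketched in \cite{IO}. All identities
below are understood degree by degree.

Write $\Theta^{(0)}=\sum_\gamma\Theta^{(0)}_\gamma$, and put
$$M=\sum_\gamma(\Theta^{(0)}_\gamma)_{13}\,\bigl(q^{-b(\cdot,\gamma)}\bigr)_2,\qquad
M'=\sum_\gamma(\Theta^{(0)}_\gamma)_{13}\,\bigl(q^{b(\gamma,\cdot)}\bigr)_2.$$
Take the two coproduct formulas and the QYBE for $q^b\Theta^{(0)}$, and
move all factors $q^b$ to the left. This gives
$$(\tilde\Delta\o1)\Theta^{(0)}=M\Theta^{(0)}_{23},\qquad
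(1\o\tilde\Delta)\Theta^{(0)}=M'\Theta^{(0)}_{12},\qquad
\Theta^{(0)}_{12}M\Theta^{(0)}_{23}=\Theta^{(0)}_{23}M'\Theta^{(0)}_{12}.$$
By \eqref{beq}, $(T'\o1\o1)M'=(1\o1\o T)M$. Put
$M_{i,j}=(T'^i\o1\o T^j)M$, so that $M_{i,j}=1$ when $i+j>d$. Applying
powers of $T'$ in the first factor and of $T$ in the third, we obtain
for $i,j\ge1$
\begin{gather}
(\tilde\Delta\o1)\Theta^{(j)}=M_{0,j}\Theta^{(j)}_{23},\qquad
(1\o\tilde\Delta)\Theta^{(i)}=M_{i-1,1}\Theta^{(i)}_{12},\label{cop}\\
\Theta^{(j)}_{23}M_{i-1,j+1}\Theta^{(i)}_{12}
=\Theta^{(i)}_{12}M_{i,j}\Theta^{(j)}_{23}.\label{yb}
\end{gather}
Let $Y_i=\prod_{j=1}^dM_{i,j}\Theta^{(j)}_{23}$, with $j$ increasing
from left to right. Then $Y_0=(\tilde\Delta\o1)J$ and $Y_d=J_{23}$.
Since $M_{i-1,d+1}=1$, we may regroup the factors of $Y_{i-1}$ and
apply \eqref{yb} for $j=d,\ldots,1$:
$$Y_{i-1}\Theta^{(i)}_{12}
=M_{i-1,1}\Bigl(\prod_{j=1}^d\Theta^{(j)}_{23}M_{i-1,j+1}\Bigr)\Theta^{(i)}_{12}
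=M_{i-1,1}\Theta^{(i)}_{12}\,Y_i.$$
Using this for $i=1,\ldots,d$, and then \eqref{cop}, we conclude that
$$(\tilde\Delta\o1)(J)J_{12}=Y_0\Theta^{(1)}_{12}\cdots\Theta^{(d)}_{12}
=\Bigl(\prod_{i=1}^dM_{i-1,1}\Theta^{(i)}_{12}\Bigr)Y_d
=(1\o\tilde\Delta)(J)J_{23}.\quad\square$$

\end{document}
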